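\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\w{{\sf w}}
\def\ii{\sqrt{-1}}
\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\Ad{\operatorname{Ad}}
\def\Sym{\operatorname{Sym}}
\def\Aut{\operatorname{Aut}}
\def\sgn{\operatorname{sgn}}
\def\diag{\operatorname{diag}}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\def\fb{\mathfrak b}
\def\fk{\mathfrak k}
\def\W{\mathcal W}
\def\half{\tfrac12}

\title[Symmetric fourth $L$-functions via exterior squares]{On the critical values of symmetric fourth $L$-functions of Hilbert modular forms via exterior squares}
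\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of S.-Y.~Chen on Deligne's conjecture for symmetric fourth $L$-functions of Hilbert modular forms of weight at least $3$. We compare the symmetric cube with a tensor product representation of $\GL_4$ having the same archimedean components. The archimedean constants cancel, so no archimedean zeta integral is evaluated. Siegel modular forms are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a totally real field $\F$ of degree $d$ and discriminant $D_\F$, with adele ring $\A$. Consider a cohomological cuspidal representation $\Pi$ of $\GL_2(\A)$. Its real components are
\[
\Pi_v=D_{\kappa_v}\otimes|\ |^{\w/2},\qquad \kappa_v\geq2,\quad \kappa_v\equiv\w\pmod 2,
\]
where $D_\kappa$ denotes the discrete series of weight $\kappa$. Write $\omega_\Pi$ for the central character and
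\[
\|f_\Pi\|=\int_{\A^\times\GL_2(\F)\backslash\GL_2(\A)}f_\Pi(g)f_{\Pi^\vee}(g\cdot\diag(-1,1)_\infty)\,dg^{\rm Tam}
\]
for the Petersson norm of the normalized newform. Our $L$-functions never include archimedean factors. Let $\chi$ be a finite order Hecke character with the same sign $\sgn(\chi)$ at every real place, and put
\[
\mathcal C(\chi)=\{m\in\Z\mid 1\leq m\leq\min_v\kappa_v-1,\ (-1)^m=\sgn(\chi)\}.
\]
The critical points of $L(s,\Pi,\Sym^4\otimes\chi)$ are the integers $m-2\w$ with $m$ or $1-m$ in $\mathcal C(\chi)$. For expressions $x,y$ depending on automorphic data, $x\sim y$ means that $\sigma(x/y)={}^\sigma x/{}^\sigma y$ for every $\sigma\in\Aut(\C)$, where ${}^\sigma x,{}^\sigma y$ are formed from the $\sigma$-conjugate data. With $G(\cdot)$ denoting Gauss sums, Deligne's conjecture \cite{Del} takes the following form \cite[Conjecture 1.1]{Chen}.

\begin{conj}\label{C:main}
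\noindent
\begin{itemize}
\item[(1)] If $m\in\mathcal C(\chi)$, then
\[
L(m-2\w,\Pi,\Sym^4\otimes\chi)\sim|D_\F|^{1/2}(2\pi\ii)^{3dm+3\sum_v\kappa_v}(\ii)^{d\w}\,G(\chi\omega_\Pi^2)^3\,\|f_\Pi\|^3 .
\]
\item[(2)] If $1-m\in\mathcal C(\chi)$, then
\[
L(m-2\w,\Pi,\Sym^4\otimes\chi)\sim(2\pi\ii)^{2dm+3\sum_v\kappa_v}(\ii)^{d\w}\,G(\chi\omega_\Pi^2)^2\,\|f_\Pi\|^3 .
\]
\end{itemize}
\end{conj}

Our purpose is a simpler proof of the main theorem of \cite{Chen}.

\begin{thm}[Chen]\label{T:main}
Conjecture \ref{C:main} is true whenever $\min_v\kappa_v\geq3$.
\end{thm}

Chen's proof extends work of Morimoto \cite{Mor} and Grobner--Lin \cite{GL}, and has two parts. First, $\Sym^3\Pi$ is descended to a holomorphic Siegel form using Arthur's multiplicity formula, and the doubling method reduces the conjecture to one critical value. Second, that value is obtained from Rankin--Selberg, adjoint and Asai integrals over a CM-field. Most of \cite{Chen} is devoted to the exact evaluation of their archimedean factors.

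We replace both parts by two comparison theorems. Put $k_v=\kappa_v-1$ and suppose that
\begin{equation}\label{E:w}
1\leq\w\leq\min_vk_v-1 .
\end{equation}
Let $\Psi_1,\Psi_2$ be cuspidal representations of $\GL_4(\A)$ with a common central character $\omega$. Let $\Sigma_1,\Sigma_2$ be representations of $\GL_3(\A)$ with a common central character, each either cuspidal or of the form $\tau\boxplus\mathbf 1$ with $\tau$ cuspidal. Assume that these representations and their conjugates are essentially tempered, and that
\begin{equation}\label{E:types}
\Sigma_{i,v}=D_{2k_v+1}\boxplus\mathbf 1,\qquad
\Psi_{i,v}=(D_{3k_v+1}\boxplus D_{k_v+1})\otimes|\ |^{\w/2}\qquad(v\mid\infty).
\end{equation}
Their Whittaker periods $p(\Sigma_i)$ and $p(\Psi_i)$ are recalled in \S\,\ref{S:periods}.

\begin{thm}\label{T:RS}
\noindent
\begin{itemize}
\item[(1)] We have
\[
\frac{L(\half,\Psi_1\times\Sigma_2)}{L(\half,\Psi_2\times\Sigma_1)}\sim\frac{p(\Psi_1)\,p(\Sigma_2)}{p(\Psi_2)\,p(\Sigma_1)}.
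\]
\item[(2)] Suppose there are two finite places $v_+\neq v_-$ at which $\Sigma_1,\Sigma_2$ are unramified and $\Pi$ has no non-zero Iwahori-fixed vector. Then
\[
\frac{L(\half,\Sigma_1\times\Pi)}{L(\half,\Sigma_2\times\Pi)}\sim\frac{p(\Sigma_1)}{p(\Sigma_2)}.
\]
\end{itemize}
\end{thm}

\begin{thm}\label{T:BF}
Let $1\leq m\leq\min_vk_v$, and let $\nu$ be a Hecke character with $\nu_v(x)=x^{m-\w}$ for all $v\mid\infty$. If $\F=\Q$, assume $\omega\nu^2\neq|\ |^2$. Provided the $L$-values below are finite and non-zero, we have
\[
\frac{L(\half,\Psi_1)\,L(0,\Psi_1,\wedge^2\otimes\nu)}{L(\half,\Psi_2)\,L(0,\Psi_2,\wedge^2\otimes\nu)}\sim\frac{p(\Psi_1)}{p(\Psi_2)}.
\]
\end{thm}

We take for $\Psi_1$ and $\Sigma_1$ twists of $\Sym^3\Pi$ and $\Sym^2\Pi$, and we take $\Psi_2=\Pi\boxtimes\tau$ and $\Sigma_2=\tau\boxplus\mathbf 1$ with $\tau$ of CM-type. The exterior square of $\Psi_1$ contains $\Sym^4\Pi$, whereas that of $\Psi_2$ consists of two symmetric squares. When the three relations are combined, the periods cancel, and so does the unknown value $L(\half,\Psi_1\times\tau)$. What remains expresses the symmetric fourth $L$-value through the $L$-values of Theorem \ref{T:known}. As in \cite{Mor,Chen}, we quote those algebraicity results, the functorial lifts, and Sun's non-vanishing theorem \cite{Sun}.

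The idea of cancelling archimedean constants against isobaric representations with the same archimedean components is due to Chen \cite{ChenR}. It gave him Deligne's conjecture for all symmetric powers when $\F=\Q$ and $\kappa\geq5$. Theorem \ref{T:RS}-(1) is an instance of the method of Mahnkopf and Raghuram \cite{Mah,Rag}; see also \cite{LLS}. Two further arguments are needed here. In Theorem \ref{T:RS}-(2) the Eisenstein series lives on the larger group, and we remove the boundary terms by a variant of the Manin--Drinfeld trick (Lemma \ref{L:reg}). Theorem \ref{T:BF} requires the archimedean Bump--Friedberg integral \cite{BF} to be non-zero on cohomology, and we prove this by linear algebra (Proposition \ref{P:nonzero}). Explicit formulas and the local theory for that integral are developed in \cite{HIM,JLSb}, but we do not need them.

In \S\,\ref{S:proof} we deduce Theorem \ref{T:main} from Theorems \ref{T:RS} and \ref{T:BF}. After recalling Whittaker periods in \S\,\ref{S:periods}, we prove these two theorems in \S\,\ref{S:RS} and \S\,\ref{S:BF}.

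\section{Notation and convention}\label{S:notation}

\subsection{Gauss sums}
Let $\psi$ be the standard additive character of $\F\backslash\A$. For an algebraic Hecke character $\chi$ put $G(\chi)=|D_\F|^{-1/2}\prod_{v\nmid\infty}\varepsilon(0,\chi_v,\psi_v)$. If $u_\sigma\in\widehat\Z^\times$ is the cyclotomic character of $\sigma$, then $\sigma(G(\chi))={}^\sigma\chi(u_\sigma)G({}^\sigma\chi)$. Hence
\[
G(\chi\chi')\sim G(\chi)G(\chi'),\qquad G(|\ |)\sim1,\qquad G(\chi\circ{\rm N}_{\K/\F})\sim G(\chi)^{[\K:\F]}.
\]

\subsection{Local factors and local integrals}\label{SS:local}
The representation $\Pi$ and its conjugates are essentially tempered \cite{Bla}, and so are the lifts used below. Outside \S\,\ref{SS:left}, every $L$-function is evaluated at a point which is $\geq1$ in the unitary normalization. There each Euler factor is finite and non-zero, and it is $\sim1$ because the local Langlands correspondence is compatible with $\Aut(\C)$. So we may remove finitely many Euler factors at will. Standard and Rankin--Selberg $L$-functions do not vanish at such points \cite{Sha}.

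At finite places, Haar measures give rational volume to compact open subgroups. The non-archimedean zeta integrals below converge absolutely, as do those of the conjugate data. By the asymptotics of Whittaker functions they are finite combinations of products of series $\sum_n n^az^n$, which are rational in $z$. Therefore $\sigma$ may be moved under the integral sign (cf.\ \cite[Proposition A]{Gro}).

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Put
\[
\Ad\Pi=\Sym^2\Pi\otimes\omega_\Pi^{-1},\qquad A^4\Pi=\Sym^4\Pi\otimes\omega_\Pi^{-2},\qquad \Omega(\Pi)=\pi^{\sum_v\kappa_v}\|f_\Pi\|.
\]
The symmetric square, cube and fourth power of $\Pi$ are automorphic \cite{GJ,KS,Kim}. Absorb the totally even character $\omega_\Pi^2|\ |^{-2\w}$ into $\chi$. Since $3\sum_v\kappa_v+d\w$ is even, Conjecture \ref{C:main} becomes
\begin{align}
L(m,A^4\Pi\otimes\chi)&\sim|D_\F|^{1/2}(2\pi\ii)^{3dm}G(\chi)^3\,\Omega(\Pi)^3&&(m\in\mathcal C(\chi)),\label{E:right}\\
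L(m,A^4\Pi\otimes\chi)&\sim(2\pi\ii)^{2dm}G(\chi)^2\,\Omega(\Pi)^3&&(1-m\in\mathcal C(\chi)).\label{E:left}
\end{align}

Choose a totally imaginary quadratic extension $\E/\F$, with quadratic character $\eta$. Choose a character $\theta$ of the compact group $\E^\times\A^\times\backslash\A_\E^\times$ with archimedean components $(z/\bar z)^{k_v}$, and let $\tau$ be its automorphic induction to $\GL_2(\A)$. Then
\[
\tau_v=D_{2k_v+1},\qquad\omega_\tau=\eta,\qquad\tau\otimes\eta=\tau .
\]
If $\Pi$ is of CM-type, we make these choices so that $\Ad\Pi=\tau\boxplus\eta$. Both ${}^\sigma\tau$ and $\Omega(\tau)$ are defined through the cohomological twist $\tau\otimes|\ |^{1/2}$. We use the following known results.

\begin{thm}\label{T:known}
Let $\chi$ have finite order and parallel signature. In {\rm(3)} and {\rm(4)} assume \eqref{E:w}.
\begin{itemize}
\item[(1)] {\rm(Siegel--Klingen \cite[Proposition 3.1]{Shi})} If $m\geq1$ and $\sgn(\chi)=(-1)^m$, then
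\[
L(m,\chi)\sim|D_\F|^{1/2}(2\pi\ii)^{dm}G(\chi).
\]
\item[(2)] {\rm(Sturm \cite{Stu}, Im \cite{Im})} For any cohomological cuspidal $\Pi$, if $1\leq m\leq\min_vk_v$ and $\sgn(\chi)=(-1)^{m+1}$, then
\[
L(m,\Ad\Pi\otimes\chi)\sim(2\pi\ii)^{2dm}G(\chi)^2\,\Omega(\Pi).
\]
\item[(3)] {\rm(Shimura \cite[Theorems 4.2 and 4.3]{Shi})} With $c=(2\pi\ii)^{d(\w+1)}G(\omega_\Pi\eta)$,
\[
L(\half,\tau\times\Pi)\sim c\,\Omega(\tau),\qquad L(\half,\Pi)L(\half,\Pi\otimes\eta)\sim c\,\Omega(\Pi).
\]
\item[(4)] {\rm(Garrett--Harris \cite[Theorem 4.6]{GH}, Chen \cite[Theorem 1.2]{ChenT})} With the same $c$,
\[
L(\half,\Pi\times\Pi^\vee\times(\Pi\otimes\eta))\sim c^2\,\Omega(\Pi)^3 .
\]
\end{itemize}
\end{thm}

By (2) we have $\Omega(\Pi)\sim\pi^{-2d}L(1,\Ad\Pi)$. So \eqref{E:right} and \eqref{E:left} are unchanged when $\Pi$ is twisted by an algebraic Hecke character. We twist so that $\w\in\{1,2\}$. Then \eqref{E:w} holds because $\kappa_v\geq3$ and $\kappa_v\equiv\w$; this is the only use of the hypothesis on the weights. Next pick two finite places where $\Pi$ and $\tau$ are unramified, and twist $\Pi$ by a finite order character ramified at both. These places will serve as $v_\pm$.

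\subsection{Case $\F\neq\Q$ or $(m,\chi^2)\neq(1,\mathbf 1)$}\label{SS:generic}
Let $m\in\mathcal C(\chi)$. Put $\nu=\omega_\Pi^{-1}\chi|\ |^m$ and
\[
\Psi_1=\Sym^3\Pi\otimes\omega_\Pi^{-1},\qquad\Psi_2=\Pi\boxtimes\tau,\qquad
\Sigma_1=\Ad\Pi\otimes\eta,\qquad\Sigma_2=\tau\boxplus\mathbf 1 .
\]
These satisfy \eqref{E:types}. Both $\Psi_i$ have central character $\omega_\Pi^2$, and both $\Sigma_i$ have central character $\eta$. The Clebsch--Gordan rule gives
\begin{align}
L(s,\Psi_1\times\Sigma_2)&=L(s,\Psi_1\times\tau)\,L(s,\Psi_1),\label{E:f1}\\
L(s,\Psi_2\times\Sigma_1)&=L(s,\Psi_1\times\tau)\,L(s,\Psi_2),\label{E:f2}\\
L(0,\Psi_1,\wedge^2\otimes\nu)&=L(m,A^4\Pi\otimes\chi)\,L(m,\chi),\label{E:f3}\\
L(0,\Psi_2,\wedge^2\otimes\nu)&=L(m,\Ad\Pi\otimes\eta\chi)\,L(m,\Ad\tau\otimes\eta\chi).\label{E:f4}
\end{align}
The last two values are non-zero, and they are finite because $\chi\neq\mathbf 1$ when $m=1$. We claim that
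\begin{equation}\label{E:key}
\frac{L(0,\Psi_1,\wedge^2\otimes\nu)}{L(0,\Psi_2,\wedge^2\otimes\nu)}\sim\frac{L(\half,\Sigma_1\times\Pi)}{L(\half,\Sigma_2\times\Pi)}.
\end{equation}

If $\Pi$ is of CM-type, then $\Psi_1=\Psi_2$ and $\Sigma_1=\Sigma_2$, so both sides equal $1$. Otherwise $\Sigma_1$ and $\Psi_1$ are cuspidal \cite{GJ,KS}. So is $\Psi_2$, since it is induced from the cuspidal representation ${\rm BC}_\E(\Pi)\otimes\theta$, whose archimedean components are not Galois invariant. By \eqref{E:f1}, \eqref{E:f2} and Theorem \ref{T:RS}-(1),
\[
\frac{L(\half,\Psi_1)}{L(\half,\Psi_2)}\sim\frac{p(\Psi_1)\,p(\Sigma_2)}{p(\Psi_2)\,p(\Sigma_1)}.
\]
Dividing the relation of Theorem \ref{T:BF} by this one, we find that the left side of \eqref{E:key} is $\sim p(\Sigma_1)/p(\Sigma_2)$. Theorem \ref{T:RS}-(2) now gives the claim.

By Theorem \ref{T:known}-(3),(4), the right side of \eqref{E:key} is
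\[
\frac{L(\half,\Pi\times\Pi^\vee\times(\Pi\otimes\eta))}{L(\half,\tau\times\Pi)\,L(\half,\Pi)\,L(\half,\Pi\otimes\eta)}\sim\frac{\Omega(\Pi)^2}{\Omega(\tau)}.
\]
By \eqref{E:f3}, \eqref{E:f4} and Theorem \ref{T:known}-(1),(2), its left side is
\[
\sim\frac{L(m,A^4\Pi\otimes\chi)}{|D_\F|^{1/2}(2\pi\ii)^{3dm}G(\chi)^3\,\Omega(\Pi)\,\Omega(\tau)}.
\]
Comparing the two yields \eqref{E:right}.

\subsection{Case $\F=\Q$ and $(m,\chi^2)=(1,\mathbf 1)$}
Here we use cubic base change, as in \cite[\S\,3.2]{Chen}. Let $\K$ be a cyclic cubic field and $\epsilon$ an associated cubic character. The field $\K$ is totally real and $D_\K$ is a square. For $\rho=\Ad\Pi$ and for $\rho=A^4\Pi\otimes\chi$ we have
\[
L(1,{\rm BC}_\K(\rho))=L(1,\rho)\,L(1,\rho\otimes\epsilon)\,L(1,\rho\otimes\epsilon^{-1}).
\]
The first choice gives $\Omega({\rm BC}_\K(\Pi))\sim\Omega(\Pi)^3$, by Theorem \ref{T:known}-(2). For the second, put $z=(2\pi\ii)^3G(\chi)^3\Omega(\Pi)^3$. By \S\,\ref{SS:generic}, the left side is $\sim z^3$ and the product of the last two factors is $\sim z^2$. Hence $L(1,\rho)\sim z$, and \eqref{E:right} holds in all cases.

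\subsection{The left half of the critical set}\label{SS:left}
Let $1-m\in\mathcal C(\chi)$. The functional equation reads
\[
L(m,A^4\Pi\otimes\chi)=\varepsilon\cdot\prod_{v\mid\infty}\gamma_v\cdot L(1-m,A^4\Pi\otimes\chi^{-1}),
\]
where $\varepsilon$ is the product of the non-archimedean $\varepsilon$-factors. Writing $\chi_v=\sgn^\delta$, we have $\delta\equiv1-m\pmod2$ and
\[
\gamma_v=(\ii)^\delta\frac{\Gamma_\R(1-m+\delta)}{\Gamma_\R(m+\delta)}\prod_{j\in\{k_v,2k_v\}}(\ii)^{2j+1}\frac{\Gamma_\C(1-m+j)}{\Gamma_\C(m+j)}\in(2\pi\ii)^{5m-3}\,\Q^\times .
\]
At a finite place, the virtual parameter $A^4\Pi_v\otimes\chi_v-5\chi_v$ has dimension $0$ and trivial determinant. Its $\varepsilon$-factor at $m$ is therefore independent of the additive character and the measure, and is $\sim1$ \cite[\S\,5]{Del}. Thus $\varepsilon\sim|D_\F|^{1/2}G(\chi)^5$. Inserting \eqref{E:right} for $(1-m,\chi^{-1})$ gives \eqref{E:left}. \qed

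\section{Whittaker periods for $\GL_2$, $\GL_3$ and $\GL_4$}\label{S:periods}

From now on \eqref{E:w} is in force, $\Sigma$ stands for $\Sigma_1$ or $\Sigma_2$, and $\Psi$ for $\Psi_1$ or $\Psi_2$. For $n=2,3,4$ let $\Xi$ be $\Pi,\Sigma,\Psi$ respectively, and let $b_n=1,2,4$. Let $V_n=\bigotimes_{v\mid\infty}V_{n,v}$, where $V_{n,v}^\vee$ is the algebraic representation of $\GL_n$ with highest weight, respectively,
\[
\tfrac{k_v-1}2(1,-1)+\tfrac\w2,\qquad(k_v-1)(1,0,-1),\qquad\tfrac{k_v-1}2(3,1,-1,-3)+\tfrac\w2 .
\]
Put $K_n=\R_{>0}\SO(n)$ and $X_n=\GL_n(\F)\backslash\GL_n(\A)/K_n^d$. Cohomology of an adelic space always means the direct limit over levels. Applying $\sigma$ to singular cochains gives a $\sigma$-linear map $T_\sigma$ from cohomology with coefficients in $V_n$ to cohomology with the conjugate coefficients. It commutes with finite adelic translations, pull-backs, cup products and integration.

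Write $\W(\cdot)$ for Whittaker models. The group ${\rm O}(n)/\SO(n)$ acts on $H^{b_n}(\mathfrak{gl}_n,K_n;\W(\Xi_v)\otimes V_{n,v})$. For $n=2,4$ each sign occurs once. For $n=3$ the space is a line, of sign $\omega_{\Sigma_v}(-1)=-1$ (see \cite{Mah}). We fix generators
\begin{equation}\label{E:signs}
\text{of sign $+$ for $\Pi_v$, and of sign $-$ for $\Sigma_v$ and $\Psi_v$,}
\end{equation}
which depend only on the isomorphism class of $\Xi_v$ and are otherwise arbitrary.

Realize $\Xi$ by cusp forms, or by Eisenstein series if $\Xi=\tau\boxplus\mathbf 1$. The Whittaker coefficient is injective on this realization. So the generators attach to each $W\in\W(\Xi_f)$ a closed form $\omega_W$ on $X_n$, with class $[W]\in H^{db_n}(X_n,V_n)$. Put
\[
t_\sigma W(g)=\sigma\bigl(W(\diag(u_\sigma^{1-n},\dots,u_\sigma^{-1},1)\,g)\bigr).
\]
The \emph{Whittaker periods} are non-zero numbers $p({}^\sigma\Xi)$ such that
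\begin{equation}\label{E:period}
T_\sigma\Bigl(\frac{[W]}{p(\Xi)}\Bigr)=\frac{[t_\sigma W]}{p({}^\sigma\Xi)}\qquad\text{for all $W$ and $\sigma$}.
\end{equation}
They exist by \cite[Proposition 3.3]{RS} for cuspidal representations, and by \cite{LLS} for isobaric sums such as $\tau\boxplus\mathbf 1$; see also \cite[\S\,1]{JLSa}. Some of these references do not divide by the connected center. This is immaterial, as pull-back from $X_n$ is injective on cohomology.

If $\Xi$ is cuspidal, then $\omega_W$ decreases rapidly and defines a class with compact support, for which \eqref{E:period} remains valid. Its Poincar\'e pairing with a closed form of moderate growth is the integral of the wedge product \cite[\S\,5]{Bor}.

\section{Algebraicity of the Rankin--Selberg $L$-functions}\label{S:RS}

For $n=3,4$ embed $\GL_{n-1}$ in the upper left corner of $\GL_n$. The space
\[
Y_{n-1}=\GL_{n-1}(\F)\backslash\GL_{n-1}(\A)/\SO(n-1)^d
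\]
has dimension $d(b_n+b_{n-1})$. It maps properly to $X_n$ and projects to $X_{n-1}$. By \eqref{E:w} the highest weights interlace, so there is a non-zero invariant pairing $V_{n,v}\otimes V_{n-1,v}\to\C$ defined over $\Q$.

\begin{thm}[Sun \cite{Sun}]\label{T:Sun}
At a real place, combine this pairing with the Rankin--Selberg integral at $s=\half$ and the wedge product. The resulting pairing of $H^{b_n}$ with $H^{b_{n-1}}$ is non-zero on generators whose signs have product $(-1)^n$.
\end{thm}

The signs \eqref{E:signs} meet this condition for both $n=3$ and $n=4$.

\subsection{Algebraicity for $\GL_4\times\GL_3$}\label{SS:43}

\begin{proof}[Proof of Theorem \ref{T:RS}-(1)]
Choose pure tensors $W\in\W(\Psi_f)$ and $W'\in\W(\Sigma_f)$ whose local Rankin--Selberg integrals $Z_v(W_v,W_v')$ at $s=\half$ are all non-zero. Since $\Psi$ is cuspidal, the global integral unfolds. For a large finite set $S$ of finite places we get
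\begin{equation}\label{E:unfold}
\int_{Y_3}\omega_{t_\sigma W}\wedge\omega_{t_\sigma W'}=C_\sigma\,L^S(\half,{}^\sigma\Psi\times{}^\sigma\Sigma)\prod_{v\in S}Z_v(t_\sigma W_v,t_\sigma W_v').
\end{equation}
Here $C_\sigma$ depends only on $\sigma$ and the archimedean components, and $C_\sigma\neq0$ by Theorem \ref{T:Sun}. By \S\,\ref{SS:local} and a change of variables, the last product equals ${}^\sigma\omega_\Sigma(u_\sigma)\,\sigma(\prod_{v\in S}Z_v(W_v,W'_v))$. The left side is a Poincar\'e pairing, so \eqref{E:period} gives
\begin{equation}\label{E:cocycle}
\sigma\Bigl(\frac{L^S(\half,\Psi\times\Sigma)}{p(\Psi)\,p(\Sigma)}\Bigr)=\frac{C_\sigma\,{}^\sigma\omega_\Sigma(u_\sigma)}{\sigma(C_{\rm id})}\cdot\frac{L^S(\half,{}^\sigma\Psi\times{}^\sigma\Sigma)}{p({}^\sigma\Psi)\,p({}^\sigma\Sigma)}.
\end{equation}
The first factor on the right is the same for $(\Psi_1,\Sigma_2)$ and $(\Psi_2,\Sigma_1)$, so it cancels in the quotient.
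\end{proof}

\subsection{Algebraicity for $\GL_3\times\GL_2$}

If $\Sigma$ is not cuspidal, the integral over $Y_2$ need not converge, because $\omega_W$ does not decay along the center of $\GL_2$. We use one finite place for each of the two ends.

Let $P^+$ and $P^-$ be the upper and lower parabolic subgroups with Levi factor $\GL_2\times\GL_1$, and let $U^\pm$ be their unipotent radicals. Let $\W^0\subset\W(\Sigma_f)$ be the sum of the images of the operators
\[
\Delta=(1-u_+)(1-u_-),\qquad u_\pm\in U^\pm(\F_{v_\pm}).
\]
The maps $t_\sigma$ respect this subspace. Since Jacquet functors are exact, $\W^0=\sum_\Delta\Delta\W^0$.

Let $\varphi\in\Sigma$ have finite part in $\W^0$. Its constant term along $U^\pm$ vanishes at every $g$ with $g_{v_\pm}\in P^\pm(\F_{v_\pm})$. Put $a_t=\diag(t,t,1)$ at all real places. The usual estimate for an automorphic form minus its constant term \cite[I.2.10]{MW} gives, for such $g$ and every $N$,
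\begin{equation}\label{E:decay}
|\varphi(ga_t)|\ll_N\|g\|^{c_N}\,t^{\mp N}\qquad(g_\infty\in P^\pm(\F_\infty),\ t^{\pm1}\geq1).
\end{equation}
Let $\iota$ be contraction with the vector field generating the flow $a_t$. For $W\in\W^0$, \eqref{E:decay} shows that
\[
\beta_W=\int_0^\infty a_t^*\,\iota\,\omega_W\,\frac{dt}t
\]
converges on $Y_2$, and that it has moderate growth on $Y_2^1=\{|\det|=1\}$.

\begin{lemma}\label{L:reg}
For $W\in\W^0$ the form $\beta_W$ is closed, and in $H^{2d-1}(Y_2,{}^\sigma V_3)$ we have
\[
T_\sigma\Bigl(\frac{[\beta_W]}{p(\Sigma)}\Bigr)=\frac{[\beta_{t_\sigma W}]}{p({}^\sigma\Sigma)}.
\]
\end{lemma}

\begin{proof}
The map $Y_2\to X_3$ factors through each of the spaces
\[
B_\pm=P^\pm(\F)\backslash P^\pm(\A)\GL_3(\F_{v_\mp})/(K_3\cap P^\pm(\R))^d .
\]
Let $H^*_{\rm rel}$ be the cohomology of the mapping cone of restriction from $X_3$ to $B_+\sqcup B_-$. Its cocycles are triples $(\alpha,\theta_+,\theta_-)$ with $d\alpha=0$ and $d\theta_\pm=\alpha|_{B_\pm}$. Omitting coefficients, we have an exact sequence and a map
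\begin{gather*}
H^{2d-1}(B_+)\oplus H^{2d-1}(B_-)\longrightarrow H^{2d}_{\rm rel}\longrightarrow H^{2d}(X_3),\\
r:H^{2d}_{\rm rel}\longrightarrow H^{2d-1}(Y_2),\qquad(\alpha,\theta_+,\theta_-)\longmapsto(\theta_--\theta_+)|_{Y_2}.
\end{gather*}
Both make sense for singular cochains, so they commute with $T_\sigma$. The group $\mathcal U=U^+(\F_{v_+})\times U^-(\F_{v_-})$ acts on the exact sequence. By van Est's theorem (cf.\ \cite[\S\,4.2]{HR}), every class on $B_\pm$ is represented by a left $U^\pm(\A)$-invariant form. Hence $u_\pm$ acts trivially on $H^*(B_\pm)$, and every $\Delta$ annihilates the first term of the sequence.

For $W\in\W^0$, \eqref{E:decay} and Cartan's formula show that
\[
\theta_+=-\int_1^\infty a_t^*\,\iota\,\omega_W\,\frac{dt}t,\qquad\theta_-=\int_0^1a_t^*\,\iota\,\omega_W\,\frac{dt}t
\]
are primitives of $\omega_W$ on $B_+$ and $B_-$. They define a $\mathcal U$-equivariant lift $\{W\}\in H^{2d}_{\rm rel}$ of $[W]$. In particular $\beta_W$ is closed and $r\{W\}=[\beta_W]$. Now consider the $\mathcal U$-equivariant map
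\[
W\longmapsto T_\sigma\Bigl(\frac{\{W\}}{p(\Sigma)}\Bigr)-\frac{\{t_\sigma W\}}{p({}^\sigma\Sigma)}.
\]
By \eqref{E:period} its values come from the first term of the sequence. So it vanishes on each $\Delta\W^0$, and therefore on $\W^0$. Applying $r$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:RS}-(2)]
Let $W\in\W^0$ and $W'\in\W(\Pi_f)$. The form $\omega_{W'}$ comes from $X_2$, so it is invariant under $a_t$ and killed by $\iota$. Therefore
\[
\int_{Y_2}\omega_W\wedge\omega_{W'}=\int_{Y_2^1}\beta_W\wedge\omega_{W'}.
\]
Since $Y_2^1\to X_2$ is proper, the right side is the Poincar\'e pairing of $[\beta_W]$ with the compactly supported class $[W']$.

By \eqref{E:decay}, the Rankin--Selberg integrals on the left converge for all $s$. They unfold as for cusp forms: the Fourier expansion along $U^+$ has no constant term on $\GL_2(\A)$, and one then inserts the Whittaker expansion of the cusp form in $\Pi$. So the analogue of \eqref{E:unfold} holds, with a constant $C_\sigma\neq0$ that is the same for $\Sigma_1$ and $\Sigma_2$.

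We can choose pure tensors $W\in\W^0$ and $W'$ with all local integrals non-zero. Only $v=v_\pm$ needs an argument. If this failed there, the non-zero invariant pairing $Z_v$ would factor through the Jacquet module of $\Sigma_v$ along $U^\pm$. Then $\Pi_v^\vee$ would be a quotient of that module. As $\Sigma_v$ is unramified, $\Pi_v$ would have an Iwahori-fixed vector, contrary to the hypothesis.

With Lemma \ref{L:reg} in place of \eqref{E:period} for $\Sigma$, we obtain the analogue of \eqref{E:cocycle} for $(\Sigma_1,\Pi)$ and for $(\Sigma_2,\Pi)$. The assertion is their quotient.
\end{proof}

\section{Algebraicity of the exterior square $L$-functions for $\GL_4$}\label{S:BF}

Let $m$ and $\nu$ be as in Theorem \ref{T:BF}.

\subsection{The Bump--Friedberg integral}
Embed $H=\GL_2\times\GL_2$ in $\GL_4$ so that, for $h=(h_1,h_2)$, the element $h_1$ acts on $e_1,e_3$ and $h_2$ acts on $e_2,e_4$. Let $N_H$ be the upper unipotent subgroup of $H$. Let $I$ be the representation of $\GL_2(\A)$ on functions with
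\[
f\left(\begin{pmatrix}a&*\\0&b\end{pmatrix}g\right)=\nu(a/b)\,\omega(b)^{-1}f(g),
\]
and let $E(g,f)$ be the Eisenstein series. For $W\in\W(\Psi_v)$ and $f\in I_v$ put
\[
Z_v(W,f)=\int_{\F_v^\times N_H(\F_v)\backslash H(\F_v)}W(h)f(h_2)\,dh .
\]
Let $y_1,y_2,y_3$ be the absolute values of the simple roots. The standard bound for tempered Whittaker functions \cite[\S\S\,2.5--2.6]{BP} majorizes this integral by a continuous seminorm of $W$ times
\[
\int y_1^{(1+\w)/2}\,y_2^{m}\,y_3^{m+(1+\w)/2}\prod_iy_i^{-1/2}(1+y_i)^{-N}\,d^\times y ,
\]
with $N$ arbitrarily large. So it converges absolutely and is continuous in $W$.

Bump and Friedberg \cite{BF} proved that, for factorizable $\varphi\in\Psi$ and $f\in I$ and suitable measures,
\begin{equation}\label{E:BF}
\int_{\A^\times H(\F)\backslash H(\A)}\varphi(h)E(h_2,f)\,dh=\frac{L^S(\half,\Psi)\,L^S(0,\Psi,\wedge^2\otimes\nu)}{L^S(0,\omega\nu^2)}\prod_{v\in S\text{ or }v\mid\infty}Z_v(W_{\varphi,v},f_v).
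\end{equation}
This is a specialization of their two-variable identity, and it is valid whenever $E(g,f)$ is regular. The character $\nu$ does not affect the unfolding, and at unramified places it only shifts a variable.

For $v\mid\infty$ let $V_v'$ be the representation of $\GL_2$ with highest weight $(m-1+\w,1-m+\w)$. Then $\mathbf 1\boxtimes V_v'$ occurs in $V_{4,v}^\vee$, rationally over $\Q$. Indeed, consider the Cartan product
\[
E_{24}^{\,m-1}\cdot\diag(1,-1,1,-1)^{k_v-m}\cdot(e_2\wedge e_4)^{(k_v-1+\w)/2}\cdot(e_2^*\wedge e_4^*)^{(k_v-1-\w)/2},
\]
whose first two factors lie in the adjoint representation. It is a non-zero vector of $V_{4,v}^\vee$ fixed by the first $\GL_2$, and it is a highest vector of the required weight for the second. We obtain an $H$-invariant pairing $V_{4,v}\otimes V_v'\to\C$.

\subsection{Non-vanishing at the archimedean places}
In this subsection we fix a real place and omit it from the notation. Lie algebras are complexified. Write $\g=\mathfrak{gl}_4=\fk\oplus\p$ with $\fk={\rm Lie}\,K_4$, and let $T=\SO(2)\times\SO(2)\subset H$.

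Identify $\mathfrak{so}_4$ with $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ so that the character $(\alpha,\beta)$ of $T$ has weight $(\alpha+\beta,\alpha-\beta)$. Let $R_{A,B}$ be the irreducible representation on polynomials of degree $\leq A$ in $x$ and $\leq B$ in $y$, where $x^py^q$ has weight $(2p-A,2q-B)$. Then $\p=R_{2,2}$, and we write $X_{ij}=x^iy^j\in\p$. In this basis:
\begin{itemize}
\item $X_{22}$ and $X_{00}$ are the raising and lowering operators of the first $\GL_2$;
\item $X_{20}$ and $X_{02}$ are those of the second $\GL_2$;
\item $X_{11}$ is a multiple of $\diag(1,-1,1,-1)$.
\end{itemize}
Let $\s$ be the sum of the first $\mathfrak{gl}_2$ and the Borel subalgebra of the second that contains $\mathfrak{so}_2$ and $X_{02}$. Thus $\s\cap\p=\langle X_{00},X_{11},X_{22},X_{02}\rangle$.

Let $\epsilon_i$ be $\diag(-1,1)$ in the $i$-th factor of $H$. As a $(\g,K_4)$-module, $\Psi=\Psi^+\oplus\epsilon_1\Psi^+$, where $\Psi^+$ is irreducible and is induced from the two holomorphic discrete series. Its restriction to $\SO(4)$ is induced from the characters $(3k+1+2i,\,k+1+2j)$ of $T$, with $i,j\geq0$. From now on put $A=4k+2$ and $B=2k$. By Frobenius reciprocity, $R=R_{A,B}$ occurs exactly once in $\Psi^+$, and
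\begin{equation}\label{E:Ktypes}
\text{if $R_{A',B'}$ occurs in $\Psi^+/R$, then either $A'>A$, or $A'=A$ and $B'>B$.}
\end{equation}
We write $v_{p,q}=x^py^q\in R$.

\begin{lemma}\label{L:test}
Let $1-k\leq j\leq k$. Let $\lambda$ be a linear form on $\Psi^+$ which transforms by a character of $\s$ and is supported on the $T$-weight $(0,-2j)$. If $\lambda(v_{2k+1-j,\,k+j})=0$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Filter $\Psi^+$ by the subspaces $U_n(\g)R$. The graded module ${\rm gr}\,\Psi^+$ is generated by $R$ over $\Sym(\p)$. Let $M$ be its quotient by $(\s\cap\p)\,{\rm gr}\,\Psi^+$. It is spanned by monomials in the commuting variables $X_{12},X_{21},X_{01},X_{10},X_{20}$, applied to the vectors $v_{p,q}$. Define the \emph{position} of $X_{i_1j_1}\cdots X_{i_nj_n}v_{p,q}$ to be $(p,q)+\sum_l(i_l-1,j_l-1)$. The position determines the weight, and the weight $(0,-2j)$ corresponds to $(p_0,q_0)=(2k+1-j,k+j)$. Note that $0<p_0<A$ and $q_0\geq1$.

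By hypothesis $\lambda$ vanishes on $R$. If it vanishes on $U_{n-1}(\g)R$, it induces a linear form on the degree $n$ part of $M$. So it suffices to show that every monomial of positive degree and position $(p_0,q_0)$ is zero in $M$.

Regard $\p\otimes R$ as polynomials in $x,y,x',y'$. The multiples of $(x-x')^2$ form a subrepresentation whose constituents have $A'=A-2$. The multiples of $(x-x')(y-y')$ form one whose constituents have $A'\leq A$ and $B'\leq B$. By \eqref{E:Ktypes}, both map to zero in ${\rm gr}\,\Psi^+$. Expanding, we obtain the following relations in $M$:
\begin{align*}
&{\rm(a)}&&X_{12}v_{p,q}=0&&(0<p<A),\\
&{\rm(b)}&&X_{21}v_{p,q}=-X_{01}v_{p+2,q},\qquad X_{20}v_{p,q}=2X_{10}v_{p+1,q}&&(p\leq A-2),\\
&{\rm(c)}&&X_{21}v_{p,q}=-X_{12}v_{p+1,q-1},\qquad X_{01}v_{p+1,q}=-X_{12}v_{p,q-1}&&(p<A,\ q\geq1),\\
&{\rm(d)}&&X_{10}v_{p,q}=-X_{01}v_{p+1,q-1},\qquad X_{20}v_{p,q}=X_{21}v_{p,q-1}+X_{10}v_{p+1,q}&&(p<A,\ q\geq1).
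\end{align*}
Take a monomial of position $(p_0,q_0)$ ending in $v_{p,q}$. If $p=A$, it must contain $X_{01}$. If $p=0$, it must contain $X_{21}$ or $X_{20}$.

Suppose first that it contains $X_{12}$. By (b) we may assume $0<p<A$, and then it vanishes by (a).

Suppose next that it does not contain $X_{12}$, so that $q\geq q_0\geq1$. If it contains $X_{21}$ with $p<A$, or $X_{01}$ with $p>0$, then (c) reduces it to the first case. This covers every monomial with $p=A$. For $p<A$, the first relation in (d) now disposes of the monomials containing $X_{10}$, and then the second disposes of those containing $X_{20}$. Only $X_{01}^nv_{0,q}$ is left, and it has the wrong position.
\end{proof}

Let $f_l\in I$ be a non-zero vector of even weight $l$. The vectors with $|l|\geq2m$ span a discrete series $D\subset I$. The polynomial functions in $I^\vee\otimes\sgn(\det)$ form a copy of $V'$, so $I/D=V'^\vee\otimes\sgn(\det)$. Let $u'\in V'\subset V_4^\vee$ be a non-zero vector of weight $2-2m$. Define the holomorphic $1$-cocycle $e$, with values in $D\otimes V'$, by
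\[
e(X_{20})=f_{2m}\otimes u',\qquad e(X_{02})=0 .
\]
The classes of $e$ and $\epsilon_2e$ form a basis of $H^1(D\otimes V')$. We have $H^0(I\otimes V')=0$, and $H^0((I/D)\otimes V')$ is the sign character. By the long exact sequence,
\begin{equation}\label{E:cob}
e-\epsilon_2e\ \text{ is a coboundary in $I\otimes V'$.}
\end{equation}

For $\delta\in\{0,1\}$, let $Z^\delta$ be the local integral $Z$ with the extra factor $\sgn(\det h_2)^\delta$. It is invariant under the identity component of $H$. Combine it with $V_4\otimes V'\to\C$ and evaluate on $X_{00}\wedge X_{11}\wedge X_{22}\wedge X_{02}\wedge X_{20}$. This gives a pairing
\[
\mathcal P^\delta:H^4(\g,K_4;\Psi\otimes V_4)\times H^1(\mathfrak{gl}_2,K_2;I\otimes V')\longrightarrow\C .
\]
The proof of the next lemma adapts the Cartan product argument of \cite{Sun}.

\begin{lemma}\label{L:coh}
There is a class $\xi^+\in H^4(\g,K_4;\Psi^+\otimes V_4)$ with the following property: if $\mathcal P^\delta(\xi^+,e)=0$, then $Z^\delta$ vanishes on $\Psi\otimes D$.
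\end{lemma}

\begin{proof}
The Borel subalgebra of $\g$ defined by the chamber $\alpha>\beta>0$ meets $\p$ in the span of the multiples of $x^2$ and $xy$. Let $\fb$ be its translate under $(x,y)\mapsto(x-1,y-1)$. We claim that $\g=\fb+\s$. The point $(1,1)$ lies in the open orbit of the complexification of $T$, so $\fk=(\fb\cap\fk)+{\rm Lie}\,T$. Next, suppose that $c_0+c_1xy+c_2x^2y^2+c_3y^2$ lies in $\fb$. It vanishes on $x=1$, so it equals $c_2(x^2-1)y^2$. Its $x$-derivative vanishes at $(1,1)$, so it is zero. Hence $\p=(\fb\cap\p)\oplus(\s\cap\p)$, which proves the claim.

Let $u\in V_4$ be a $\fb$-highest vector. Let $\phi$ be the linear form on $\wedge^4\p\otimes V_4^\vee$ that projects the first factor to the line $\wedge^4(\p/\fb\cap\p)$ and evaluates the second at $u$. It is a $(\fb\cap\fk)$-highest vector, of weight $(6,2)+(4k-4,2k-2)=(A,B)$. So $\phi$ factors through a $K_4$-map
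\[
\xi^+:\wedge^4\p\otimes V_4^\vee\longrightarrow R\subset\Psi^+,
\]
and $\xi^+$ is a cocycle by \cite[II.3.1]{BW}.

Since $V_4=U(\s)u$ and $u'$ is an $\s$-eigenvector, we have $u'(u)\neq0$. Thus $\phi$ is non-zero on $X_{00}\wedge X_{11}\wedge X_{22}\wedge X_{02}\otimes u'$. This vector has $T$-weight $(0,-2m)$, so $\xi^+$ sends it to a non-zero multiple of $v_{2k+1-m,\,k+m}$. Consequently $\mathcal P^\delta(\xi^+,e)$ is a non-zero multiple of $Z^\delta(v_{2k+1-m,\,k+m},f_{2m})$.

As $X_{02}f_{2m}=0$, Lemma \ref{L:test} applies to $Z^\delta(\cdot,f_{2m})$ with $j=m$. So if $\mathcal P^\delta(\xi^+,e)=0$, then $Z^\delta$ vanishes on $\Psi^+\otimes f_{2m}$. This subspace generates $\Psi\otimes D$ under ${\rm Lie}\,H$, $\epsilon_1$ and $\epsilon_2$.
\end{proof}

\begin{prop}\label{P:nonzero}
If $\xi\in H^4(\g,K_4;\Psi\otimes V_4)$ is a generator of sign $-$, then $\mathcal P^0(\xi,e)\neq0$.
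\end{prop}

\begin{proof}
Each $\epsilon_i$ acts by $-1$ on $X_{00}\wedge X_{11}\wedge X_{22}\wedge X_{02}\wedge X_{20}$, and $\epsilon_1\epsilon_2\in\SO(4)$ fixes $\xi^+$. Hence
\[
\mathcal P^\delta(\epsilon_1\xi^+,e)=-\mathcal P^\delta(\xi^+,e),\qquad\mathcal P^\delta(\xi^+,\epsilon_2e)=(-1)^\delta\,\mathcal P^\delta(\xi^+,e).
\]
The class $\xi^+-\epsilon_1\xi^+$ has sign $-$, so by the first formula it suffices to show $\mathcal P^0(\xi^+,e)\neq0$. The second formula and \eqref{E:cob} give $\mathcal P^1(\xi^+,e)=0$.

Suppose that $\mathcal P^0(\xi^+,e)=0$ as well. By Lemma \ref{L:coh}, both $Z^0$ and $Z^1$ factor through $\Psi\otimes(I/D)$. Since $X_{02}f_{2-2m}\in D$, Lemma \ref{L:test} applies with $j=1-m$ to every linear combination of the forms $Z^\delta(\cdot,f_{2-2m})$. So some non-trivial combination $c_0Z^0+c_1Z^1$ vanishes on $\Psi^+\otimes f_{2-2m}$. Using ${\rm Lie}\,H$ and $\epsilon_1$, we see that it vanishes on all of $\Psi\otimes I$.

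Let $Q\subset\GL_4(\R)$ be the mirabolic subgroup. Letting $f$ concentrate at the identity coset, we obtain for every smooth $W\in\W(\Psi)$
\[
\int_{N_H\backslash(H\cap Q)}W(h)\,\nu(\det h_2)\,(c_0+c_1\sgn\det h_2)\,dh=0,
\]
for a positive smooth measure $dh$. But the restrictions $W|_Q$ include every smooth Whittaker-equivariant function with compact support modulo the unipotent subgroup \cite[Proposition 5]{Jac}. Both signs of $\det h_2$ occur on $H\cap Q$, so $c_0+c_1=c_0-c_1=0$. This is a contradiction.
\end{proof}

\subsection{Algebraicity for the exterior square}

\begin{proof}[Proof of Theorem \ref{T:BF}]
For $f\in I_f$, take $f_{2m}$ at every real place. Since the case $\F=\Q$, $\omega\nu^2=|\ |^2$ is excluded, the Eisenstein series is a holomorphic Hilbert modular form of weight $2m$, and its constant term is the defining section. Through the cocycles $e$ it gives a closed $d$-form $\omega_f$ on $X_2$, with values in $\bigotimes_vV'_v$. The space
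\[
Y=H(\F)\backslash H(\A)/(\R_{>0}T)^d
\]
has dimension $5d$. It maps properly to $X_4$, and to $X_2$ through $h_2$. So $\int_Y\omega_W\wedge\omega_f$ is a Poincar\'e pairing for every $W\in\W(\Psi_f)$.

We use two facts from Harder \cite[Theorem 1 and \S\,3.2]{Har}. First, on boundary cohomology $T_\sigma$ sends the class of the section $f$ to $c_\sigma$ times the class of $\sigma\circ f$, with $c_\sigma\neq0$ independent of $f$. Second, the interior cohomology of $X_2$ is spanned by cuspidal classes and by characters times products of the area forms at the real places.

By the first fact, $T_\sigma[\omega_f]-c_\sigma[\omega_{\sigma\circ f}]$ is interior. Its Hecke eigenvalues are Eisenstein, so it has no cuspidal part. A product of area forms has degree $0$ or $2$ at each real place, while $\omega_{t_\sigma W}$ has degree $4$ and $Y$ has dimension $5$ there. Their wedge product therefore has no component of top degree. So in the pairing we may replace $T_\sigma[\omega_f]$ by $c_\sigma[\omega_{\sigma\circ f}]$.

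Choose pure tensors $W$ and $f$ with $Z_v(W_v,f_v)\neq0$ at all finite places. For $v\in S$ it is enough to take $W_v$ with small support on the mirabolic subgroup, and then $f_v$ supported near the identity coset. By \eqref{E:BF},
\[
\int_Y\omega_{t_\sigma W}\wedge\omega_{\sigma\circ f}=C_\sigma\,L^S(\half,{}^\sigma\Psi)\,L^S(0,{}^\sigma\Psi,\wedge^2\otimes{}^\sigma\nu)\prod_{v\in S}Z_v(t_\sigma W_v,\sigma\circ f_v).
\]
The constant $C_\sigma$ depends only on $\sigma,S,\omega,\nu$ and $\Psi_\infty$. It is non-zero by Proposition \ref{P:nonzero} and the choice of sign in \eqref{E:signs}. The matrix defining $t_\sigma$ lies in $H$, so a change of variables shows that the last product equals ${}^\sigma\nu(u_\sigma)^2\,\sigma(\prod_{v\in S}Z_v(W_v,f_v))$. As in \S\,\ref{SS:43}, it follows that
\[
\sigma\Bigl(\frac{L^S(\half,\Psi)\,L^S(0,\Psi,\wedge^2\otimes\nu)}{p(\Psi)}\Bigr)=\frac{c_\sigma\,C_\sigma\,{}^\sigma\nu(u_\sigma)^2}{\sigma(C_{\rm id})}\cdot\frac{L^S(\half,{}^\sigma\Psi)\,L^S(0,{}^\sigma\Psi,\wedge^2\otimes{}^\sigma\nu)}{p({}^\sigma\Psi)}.
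\]
Take the same $S$ for $\Psi_1$ and $\Psi_2$. The first factor on the right is then the same for both, and the theorem follows on dividing the two identities.
\end{proof}

\end{document}
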